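# An elementary proof of the radius theorem for statistical efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutler, Díaz and Drusvyatskiy proved a reciprocal relation between the conditioning of an estimation problem and its Wasserstein distance to ill-posedness. We prove their general theorem, with the same constants, using only finite-dimensional calculus and rounding. The proof also removes their growth assumption on the derivative of the Hessian integrand, and needs their gradient inequality only for finitely supported laws. We then give direct proofs of their PCA formula, their theorem on spectral functions of measures, and their reciprocal relations for regression models.

## 1. Introduction

We write $|\cdot|$ for the Euclidean or Frobenius norm, and $\|X\|=(\mathbb E|X|^2)^{1/2}$ for a random vector $X$. From optimal transport we use only the definition
$$W_2(\mu,\nu)=\inf\{\|X-Y\|:\ X\sim\mu,\ Y\sim\nu\}.$$

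Consider minimizing an expected loss over a manifold when the data have law $\mu$. The regularity modulus $\mathrm{REG}(\mu)$ is the reciprocal of the least eigenvalue of the covariant Hessian at the minimizer. The law is *ill-posed* if this eigenvalue is zero. This is the standard description of tilt stability [11, 13], and it is also the starting point of Cutler, Díaz and Drusvyatskiy [1]. Their *radius of statistical efficiency* $\mathrm{RSE}(\mu)$ is the $W_2$ distance from $\mu$ to the ill-posed laws, with $\inf\emptyset=\infty$.

### The theorem

Suppose the Hessian is $\mathbb E_\mu F$, where $F$ is a $C^1$ map from $\mathbb R^d$ to the positive semidefinite $k\times k$ matrices. Let $\mathcal P_F$ be the set of laws with finite second moment under which $F$ is integrable. For $\mu\in\mathcal P_F$ put
$$J(\mu)=\lambda_{\min}(\mathbb E_\mu F)=\mathrm{REG}(\mu)^{-1},\qquad 
\mathrm{RSE}(\mu)=\inf\{W_2(\mu,\nu):\nu\in\mathcal P_F,\ J(\nu)=0\}.$$
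For a unit vector $u\in\mathbb R^k$ put
$$f_u(x)=u^\top F(x)u,\qquad S(\mu,u)=\big(\mathbb E_\mu|\nabla f_u|^2\big)^{1/2}.$$
Then $J(\mu)=\min_u\mathbb E_\mu f_u$. We call a minimizing $u$ a *least eigenvector* for $\mu$.

**Theorem 1.** *Let $c>0$ and $0\le q<1$.*

*(a) Suppose every finitely supported $\nu$ with $J(\nu)>0$ has a least eigenvector $u$ with $S(\nu,u)\ge cJ(\nu)^q$. Then*
$$\mathrm{RSE}(\mu)\le \frac{J(\mu)^{1-q}}{c(1-q)}\qquad\text{for all }\mu\in\mathcal P_F.$$

*(b) Suppose every finitely supported $\nu$ with $J(\nu)>0$ has a least eigenvector $u$ with $S(\nu,u)\le cJ(\nu)^q$. Then*
$$\mathrm{RSE}(\mu)\ge \frac{J(\mu)^{1-q}}{c(1-q)}\qquad\text{for all }\mu\in\mathcal P_F.$$

This contains the general radius theorem of [1], the "Infinitesimal characterization of RSE" (Theorem 2.2). That theorem assumes $\|DF(x)\|_{\rm op}\lesssim1+|x|$, so $F$ grows at most quadratically and $\mathcal P_F$ contains every law with finite second moment. Since $\nabla f_u(x)=DF(x)^*[uu^\top]$, its other hypothesis says that every law with $J>0$ has a least eigenvector with $J^{q_1}\lesssim S\lesssim J^{q_2}$. Parts (a) and (b) give its conclusion,
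$$\mathrm{REG}(\mu)^{q_2-1}\lesssim\mathrm{RSE}(\mu)\lesssim\mathrm{REG}(\mu)^{q_1-1}.$$
Our constants are those of the sharper statements in [1, Appendix B], whose local forms we also recover.

### Previous proofs and what is new

Bounding the distance to ill-posedness through gradient inequalities goes back to Demmel [5]. Error bounds in complete metric spaces were developed by Ioffe [10] and Azé–Corvellec [2]. Related Wasserstein inequalities were obtained through gradient flows by Blanchet–Bolte [3] and Hauer–Mazón [7].

The only earlier proof of the radius theorem that we know is the one in [1]. Its upper bound estimates a metric slope on Wasserstein space and applies a decrease principle, which rests on Ekeland's principle and the completeness of that space. Its lower bound uses optimal plans, Wasserstein geodesics, and Brézis's chain rule for concave functions along absolutely continuous curves. Both halves use the superdifferential of $\lambda_{\min}$ and differentiation under the integral sign.

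The proof below uses none of these tools. The conclusion contains no derivatives and passes to limits, so it suffices to treat random vectors with finitely many values. For these, expectations are finite sums, minima are attained, and the nonsmooth eigenvalue can be replaced by a single Rayleigh quotient. This is also why no assumption on the growth of $DF$ is needed. In [1] that assumption is described as the theorem's main drawback.

The individual devices are classical. Replacing laws by random vectors is P.-L. Lions's lifting, and approximation by discrete laws is widely used (see, for example, [4]). Penalizing by a norm is the usual finite-dimensional substitute for Ekeland's principle [8].

Section 2 is the complete proof of Theorem 1. Since [1] has several headline results, Sections 3 and 4 also prove its spectral theorem and its other reciprocal relations between RSE and REG. For bilinear sensing, the shorter proof answers a question left open in [1]. We do not revisit the separate combinatorial theorem on matrix completion.

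## 2. Proof of Theorem 1

For a random vector $Y$ with law $\nu\in\mathcal P_F$, set
$$g_u(Y)=\frac{(\mathbb E f_u(Y))^{1-q}}{1-q},\qquad g(Y)=\min_u g_u(Y)=\frac{J(\nu)^{1-q}}{1-q}.$$

Fix a finite partition of the probability space into events of probabilities $p_i>0$. The random vectors that are constant on each event form a finite-dimensional space $H$ with inner product $\mathbb E\langle Y,Z\rangle$. The function $g$ is continuous on $H$.

The gradient in $H$ of the finite sum $\mathbb Ef_u(Y)=\sum_i p_if_u(y_i)$ is the random vector $\nabla f_u(Y)$. So if $g(Y)>0$ and $u$ is a least eigenvector for the law $\nu$ of $Y$, then $g_u$ is differentiable at $Y$ and
$$g_u\ge g\ \text{ on }H,\qquad g_u(Y)=g(Y),\qquad \|\nabla g_u(Y)\|=\frac{S(\nu,u)}{J(\nu)^q}.\tag{1}$$

**Step 1: part (a) in $H$.** Let $X\in H$ and $0<\alpha<c$. The continuous function $V\mapsto g(V)+\alpha\|V-X\|$ tends to infinity with $\|V\|$, so it has a minimizer $Y\in H$. Comparison with $V=X$ gives
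$$g(Y)+\alpha\|Y-X\|\le g(X).\tag{2}$$
We claim that $g(Y)=0$. Otherwise take the eigenvector $u$ that the hypothesis provides at $Y$. By minimality and the triangle inequality,
$$g_u(V)\ge g(V)\ge g_u(Y)-\alpha\|V-Y\|\qquad\text{for all }V\in H.$$
Hence $\|\nabla g_u(Y)\|\le\alpha<c$, which by (1) contradicts the hypothesis.

**Step 2: part (b) in $H$.** We claim that
$$g(X)-g(Z)\le c\|X-Z\|\qquad\text{for all }X,Z\in H.\tag{3}$$
If not, there is an affine function $\ell$ on $[0,1]$ with $\ell(0)>g(Z)$, $\ell(1)<g(X)$ and slope $\ell'>c\|X-Z\|$. Put $Y_s=Z+s(X-Z)$, and let $t$ be the last time at which $g(Y_t)\le\ell(t)$. Then $t<1$ and $g(Y_t)=\ell(t)>0$.

Take the eigenvector $u$ that the hypothesis provides at $Y_t$. We have $g_u(Y_s)\ge g(Y_s)\ge\ell(s)$ for $s\ge t$, with equality at $s=t$. Taking right derivatives at $t$ gives the contradiction
$$\ell'\le\|\nabla g_u(Y_t)\|\,\|X-Z\|\le c\|X-Z\|.$$

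**Step 3: rounding.** Let $X\sim\mu\in\mathcal P_F$. Split the ball $\{|x|\le n\}$ into finitely many Borel cells on each of which $x$ and $F(x)$ vary by at most $1/n$. Pick one point in each cell. Let $X_n$ be the chosen point of the cell containing $X$, and let $X_n=0$ if $|X|>n$. Since $|X|^2$ and $|F(X)|$ are integrable,
$$\|X_n-X\|\to0,\qquad \mathbb EF(X_n)\to\mathbb EF(X),\qquad\text{and hence}\quad g(X_n)\to g(X).$$

For (a), Step 1 gives $Y_n$ with $g(Y_n)=0$ and $\|Y_n-X_n\|\le g(X_n)/\alpha$. Therefore
$$\mathrm{RSE}(\mu)\le\|X-Y_n\|\le\|X-X_n\|+g(X_n)/\alpha.\tag{4}$$
Let $n\to\infty$ and then $\alpha\uparrow c$.

For (b), let $(X,Z)$ be any coupling of $\mu$ with an ill-posed law. The roundings $X_n$ and $Z_n$ lie in a common space $H$. Applying (3) to them and letting $n\to\infty$ gives $g(X)\le c\|X-Z\|$. Now take the infimum over all such couplings. ∎

The constants cannot be improved. For linear regression, $F(x)=xx^\top$ and $S=2J^{1/2}$ at every least eigenvector. Both parts then apply and give the exact formula $\mathrm{RSE}=\lambda_{\min}(\mathbb E XX^\top)^{1/2}$.

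**Remark (local forms).** The same proof gives Theorems B.1 and B.5 of [1], which impose the gradient inequality only near a given $\mu$ with $J(\mu)>0$.

For (b), suppose the inequality holds only when $W_2(\mu,\nu)<\mathrm{RSE}(\mu)+\varepsilon$. It suffices to treat couplings with $\|X-Z\|<\mathrm{RSE}(\mu)+\varepsilon$. For large $n$, the whole segment $[Z_n,X_n]$ is then within that distance of $X$, and Step 2 uses only this segment.

For (a), suppose the inequality holds for all $\nu$ with $0<J(\nu)\le J(\mu)$ and $W_2(\mu,\nu)\le r$, where $r>g(X)/c$. Applied to $\mu$, it gives a least eigenvector $u$ and a point $x_0\in\operatorname{supp}\mu$ with $w=\nabla f_u(x_0)\ne0$. Subtract $tw$ from $X$ on the event that $X$ lies in a small ball about $x_0$. For all small $t>0$ this strictly lowers $\mathbb Ef_u$, and hence $g$. Rounding these perturbations gives finitely valued $X_n$ with $\|X_n-X\|\to0$ and $g(X_n)\le g(X)$. Step 1 uses the hypothesis only at its minimizer $Y_n$. By (2), the law of $Y_n$ satisfies $J\le J(\mu)$ and lies within distance $r$ of $\mu$ once $\alpha$ is near $c$ and $n$ is large. So (4) still applies.

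## 3. PCA and spectral functions

In this section all laws are centered and have finite second moment. Let $\lambda(\mu)$ be the vector of covariance eigenvalues of $\mu$ in nonincreasing order. Square roots of vectors are taken coordinatewise. Rank-$m$ PCA, for $1\le m<d$, maximizes $\psi(R)=\mathbb E|RX|^2$ over orthogonal projections $R$ of rank $m$.

**Theorem 2** ([1, Theorems 3.2, 3.4 and A.7]). *Let $a=\sqrt{\lambda(\mu)}$.*

*(i) For rank-$m$ PCA,*
$$\mathrm{REG}(\mu)^{-1}=a_m^2-a_{m+1}^2,\qquad \mathrm{RSE}(\mu)=\frac{a_m-a_{m+1}}{\sqrt2}.$$

*(ii) For every permutation-invariant $\varphi:\mathbb R^d_+\to\mathbb R\cup\{+\infty\}$ and every $\rho>0$,*
$$\inf_\nu\Big\{\varphi(\lambda(\nu))+\frac{W_2(\mu,\nu)^2}{2\rho}\Big\}=\inf_{v\in\mathbb R^d_+}\Big\{\varphi(v)+\frac{|a-\sqrt v|^2}{2\rho}\Big\}.$$

The proof in [1] passes through the Bures metric and its Procrustes and variational formulas, von Neumann's trace inequality, Gaussian optimal maps, and a limit for singular covariances. We work directly with couplings. The dimension count below is the one behind Weyl's inequalities [9]. Inequality (6) is Mirsky's inequality for random vectors, and we prove it by the substochastic-matrix method of [12].

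*Proof.* Let $e_1,\dots,e_d$ be an ordered orthonormal eigenbasis of the covariance of $X\sim\mu$. Write
$$X=\sum_i a_i\xi_ie_i,$$
where $\xi_i=\langle X,e_i\rangle/a_i$ if $a_i>0$, and $\xi_i$ is a fresh independent random sign otherwise. The $\xi_i$ are centered and orthonormal in $L^2$. So for every $b\in\mathbb R_+^d$,
$$X_b=\sum_i b_i\xi_ie_i\ \text{ is centered, has covariance eigenvalues }b_i^2,\ \text{ and }\ \|X-X_b\|=|a-b|.\tag{5}$$

*(i)* Let $P$ project onto $\operatorname{span}(e_1,\dots,e_m)$. For any rank-$m$ projection $R$, the numbers $r_i=\langle e_i,Re_i\rangle\in[0,1]$ satisfy $\sum_{i\le m}(1-r_i)=\sum_{i>m}r_i=\frac12|R-P|^2$. Hence
$$\psi(P)-\psi(R)=\sum_{i\le m}a_i^2(1-r_i)-\sum_{i>m}a_i^2r_i\ \ge\ \tfrac12(a_m^2-a_{m+1}^2)|R-P|^2.$$
Equality holds along the curve that rotates $e_m$ toward $e_{m+1}$. Thus $P$ is a maximizer, unique if $a_m>a_{m+1}$, and the Hessian of $-\psi$ at $P$ has least eigenvalue $a_m^2-a_{m+1}^2$. The ill-posed laws are therefore those with $\lambda_m=\lambda_{m+1}$.

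In (5), replace $a_m$ and $a_{m+1}$ by their average. This gives $\mathrm{RSE}(\mu)\le(a_m-a_{m+1})/\sqrt2$.

Conversely, couple $X$ with any $Y$ whose $m$th and $(m+1)$st covariance eigenvalues both equal $t^2$. Let $e_1',\dots,e_d'$ be an ordered orthonormal eigenbasis for $Y$. Counting dimensions gives unit vectors
$$v\in\operatorname{span}(e_1,\dots,e_m)\cap\operatorname{span}(e'_m,\dots,e'_d),\qquad w\in\operatorname{span}(e_{m+1},\dots,e_d)\cap\operatorname{span}(e'_1,\dots,e'_{m+1}).$$
They satisfy $\|\langle X,v\rangle\|\ge a_m$, $\|\langle X,w\rangle\|\le a_{m+1}$ and $\|\langle Y,v\rangle\|\le t\le\|\langle Y,w\rangle\|$. Since $v\perp w$,
$$(a_m-t)+(t-a_{m+1})\le\|\langle X-Y,v\rangle\|+\|\langle X-Y,w\rangle\|\le\sqrt2\,\|X-Y\|.$$
This proves (i).

*(ii)* The inequality "$\le$" follows from (5) with $b=\sqrt v$. For "$\ge$", let $(X,Y)$ couple $\mu$ with $\nu$, and put $b=\sqrt{\lambda(\nu)}$. It suffices to show
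$$\|X-Y\|\ge|a-b|,\qquad\text{that is,}\qquad\mathbb E\langle X,Y\rangle\le\langle a,b\rangle.\tag{6}$$
Write $Y=\sum_j b_j\eta_je_j'$ as above. Then $\mathbb E\langle X,Y\rangle=a^\top Mb$, where $M_{ij}=\mathbb E[\xi_i\eta_j]\langle e_i,e_j'\rangle$. By the Cauchy–Schwarz and Bessel inequalities, every row and column of $M$ has absolute sum at most $1$. So, with $\mathbf 1_r$ the indicator vector of $\{1,\dots,r\}$,
$$\mathbf 1_r^\top M\mathbf 1_s\le\min(r,s)=\langle\mathbf 1_r,\mathbf 1_s\rangle.$$
Both $a$ and $b$ are nonnegative combinations of the vectors $\mathbf 1_r$, and (6) follows. ∎

Taking $\varphi$ to be an indicator function gives the distance to any spectral set [1, Theorem A.6]. For $m=1$, [1] also formulates PCA as maximizing $\frac12\psi(vv^\top)$ on the sphere. The map $v\mapsto vv^\top$ multiplies squared tangent lengths by $2$, so the Hessian eigenvalues are unchanged.

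## 4. The regression models

Here we use an observation also made in [1]. Suppose the ill-posed laws are the admissible laws concentrated on some member of a family of closed sets $Z_v$. If $Y\in Z_v$, then $|X-Y|\ge\operatorname{dist}(X,Z_v)$, with equality when $Y$ is a nearest point. Hence
$$\mathrm{RSE}^2=\min_v\mathbb E\operatorname{dist}(X,Z_v)^2,\tag{7}$$
provided the minimum is attained at some $v$ for which the projected law is admissible. Below, $v$ ranges over a compact set and the expectation is continuous in $v$. We write $\Sigma=\mathbb EXX^\top$, and $\beta$ for the true parameter.

### Generalized linear models [1, Theorem 4.2]

The Hessian form is $v\mapsto\mathbb E[h''(\langle X,\beta\rangle)\langle X,v\rangle^2]$ on the tangent space $T$, where $h''>0$. So $Z_v=v^\perp$ for unit $v\in T$, and admissibility of the projected law is a hypothesis of the theorem. Thus $\mathrm{RSE}^2=\lambda_{\min}(\Sigma|_T)$. If $c_1\le1/h''(\langle X,\beta\rangle)\le c_2$ almost surely, it follows that $c_1\le\mathrm{RSE}^2\cdot\mathrm{REG}\le c_2$. This case is proved essentially as in [1].

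### Phase retrieval [1, Theorems 5.2–5.4]

The admissible laws have finite fourth moments, and the Hessian form is $v\mapsto\mathbb E[\langle X,\beta\rangle^2\langle X,v\rangle^2]$. So $Z_v=\beta^\perp\cup v^\perp$. Projection onto $Z_v$ does not increase norms, and (7) gives
$$\mathrm{RSE}^2=\min_{|v|=1}\mathbb E\min\{\langle X,\beta/|\beta|\rangle^2,\langle X,v\rangle^2\}\le\lambda:=\lambda_{\min}(\Sigma).$$

Now let $X\sim N(0,\Sigma)$ with $\lambda>0$. Both linear forms above have variance at least $\lambda$. Rescale them to standard normals $G_1,G_2$, with correlation $r$. Since $G_1+G_2$ and $G_1-G_2$ are independent,
$$\mathbb E\min(G_1^2,G_2^2)=1-\tfrac12\,\mathbb E|G_1+G_2|\;\mathbb E|G_1-G_2|=1-\tfrac2\pi\sqrt{1-r^2}.$$
Hence $\mathrm{RSE}^2\ge(1-2/\pi)\lambda$.

Put $B=\beta^\top\Sigma\beta$. By the Gaussian fourth-moment formula [6], the Hessian form equals $B\,v^\top\Sigma v+2(\beta^\top\Sigma v)^2$. This lies between $B\,v^\top\Sigma v$ and $3B\,v^\top\Sigma v$, so
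$$\frac{1-2/\pi}{3B}\le\mathrm{RSE}^2\cdot\mathrm{REG}\le\frac1B.$$
In the rank-one matrix formulation, the Hessian form at $\Delta=\beta v^\top+v\beta^\top$ is four times the one above, and $|\Delta|^2/(|\beta|^2|v|^2)\in[2,4]$. So RSE is unchanged, and REG is multiplied by a factor in $[|\beta|^2/2,|\beta|^2]$.

### Bilinear sensing [1, Theorem 5.6]

The features $X_1,X_2$ are independent, with finite fourth moments and second-moment matrices $\Sigma_1,\Sigma_2$. The true matrix is a nonzero multiple of $ab^\top$, where $|a|=|b|=1$. The Hessian form is $Q(\Delta)=\mathbb E(X_1^\top\Delta X_2)^2$ on the space of matrices $\Delta=wb^\top+av^\top$. Put
$$\gamma_1=a^\top\Sigma_1a,\qquad\gamma_2=b^\top\Sigma_2b,\qquad \Gamma=\min\{\gamma_2\lambda_{\min}(\Sigma_1),\ \gamma_1\lambda_{\min}(\Sigma_2)\}.$$

**Proposition 3.** *We have $\mathrm{RSE}^2=\min_i\lambda_{\min}(\Sigma_i)$. If both $\Sigma_i$ are nonsingular, with condition numbers $\kappa_i$, and $\kappa=\min(\kappa_1,\kappa_2)$, then*
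$$\frac1\Gamma\le\mathrm{REG}\le\frac{2\kappa}{\kappa+1}\cdot\frac1\Gamma<\frac2\Gamma .$$

In [1] the factor $2\kappa/(\kappa+1)$ is replaced by $(\kappa_1\kappa_2+1)/2$, which is never smaller. The authors ask whether that dependence on the condition numbers is tight. The proposition shows that it is not.

*Proof.* Taking $v=0$ or $w=0$ gives $\mathrm{REG}^{-1}\le\Gamma$. In particular, the law is ill-posed if either $\Sigma_i$ is singular.

Suppose both are nonsingular and, by symmetry, that $\kappa=\kappa_2$. Replacing $(w,v)$ by $(w+ta,v-tb)$ does not change $\Delta$, so we may assume $v^\top\Sigma_2b=0$. The cross term in $Q$ then vanishes, and
$$Q(\Delta)=\gamma_2\,w^\top\Sigma_1w+\gamma_1\,v^\top\Sigma_2v\ge\Gamma(|w|^2+|v|^2).$$
Let $s=2/(\lambda_{\max}(\Sigma_2)+\lambda_{\min}(\Sigma_2))$. Then $|\langle v,b\rangle|=|v^\top(I-s\Sigma_2)b|\le\frac{\kappa-1}{\kappa+1}|v|$. Hence
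$$|\Delta|^2=|w|^2+|v|^2+2\langle w,a\rangle\langle v,b\rangle\le\frac{2\kappa}{\kappa+1}(|w|^2+|v|^2),$$
which gives the upper bound on REG.

So a law is ill-posed exactly when one of its factors is concentrated on a linear hyperplane. Projecting that factor preserves independence and finite fourth moments, and (7) gives the formula for RSE. ∎
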